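# The generating function of Niebur–Poincaré series via Green's identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringmann, Jorgenson and Smajlović proved that the completed generating function of the Niebur–Poincaré series of a cofinite Fuchsian group is a derivative of the automorphic Green's function, and is a polar harmonic Maass form in each variable. We give a short proof from Green's identity and the Poincaré inequality. The convergence and continuation statements needed to formulate the theorem come out of the same argument.

## 1. Introduction

Let $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$ be a cofinite Fuchsian group with a cusp of width one at $i\infty$. Other cusps and elliptic points are allowed. Write
$$z=x+iy,\qquad q=e^{2\pi iz},\qquad d\mu=y^{-2}dx\,dy,\qquad M=\Gamma\backslash\mathbb H,\qquad V=\mu(M),$$
$$\Delta=-y^2(\partial_x^2+\partial_y^2),\qquad R=2i\,\partial_z,\qquad \lambda=s(1-s),\qquad \sigma=\operatorname{Re}s,\qquad Y_\tau=\max_{\gamma\in\Gamma}\operatorname{Im}\gamma\tau .$$
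The free Green's function is
$$k_s(z,w)=-\frac{\Gamma(s)^2}{4\pi\Gamma(2s)}\,t^s\,{}_2F_1(s,s;2s;t),\qquad t=t(z,w)=\frac{4y\operatorname{Im}w}{|z-\bar w|^2}.$$
For $\sigma>1$ and $m\ne0$, the automorphic Green's function, the Eisenstein series and the Niebur–Poincaré series are
$$G_s(z,\tau)=\sum_{\gamma\in\Gamma}k_s(z,\gamma\tau),\qquad E(\tau;s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(\operatorname{Im}\gamma\tau)^s,$$
$$F_{m,s}(\tau)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\sqrt{\operatorname{Im}\gamma\tau}\;I_{s-\frac12}(2\pi|m|\operatorname{Im}\gamma\tau)\,e^{2\pi im\operatorname{Re}\gamma\tau}.$$
Using their continuations in $s$, which we establish near $s=1$ below, put
$$\mathcal F(z,\tau)=2\pi\sum_{n\ge1}\sqrt n\,F_{-n,1}(\tau)\,q^n,\qquad \widehat{\mathcal F}=\mathcal F+\frac1{Vy},\qquad \mathcal G(z,\tau)=\lim_{s\to1}\bigl(G_s(z,\tau)+E(\tau;s)\bigr).$$

A *polar harmonic Maass form* of weight $k$ is a function that transforms with weight $k$ and is annihilated by $\Delta_k=\Delta+2iky\,\partial_{\bar z}$ outside a discrete set. Its singularities in $\mathbb H$ have finite order, and it has at most linear exponential growth at the cusps.

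**Theorem** ([BJS, Theorem 1.1]). *The series $\mathcal F(z,\tau)$ converges for $y>Y_\tau$ and continues meromorphically in $z$ to $\mathbb H$. Moreover:*

1. *$\widehat{\mathcal F}(z,\tau)=R\,\mathcal G(z,\tau)$ for all $z\notin\Gamma\tau$.*
2. *$\tau\mapsto\mathcal F(z,\tau)$ is a polar harmonic Maass form of weight $0$.*
3. *$z\mapsto\widehat{\mathcal F}(z,\tau)$ is a polar harmonic Maass form of weight $2$. Its only pole modulo $\Gamma$ is $z=\tau$, with polar part $\dfrac{i\,|\Gamma_\tau|}{2\pi(z-\tau)}$, where $\Gamma_\tau$ is the stabilizer of $\tau$.*

### Previous work

For the modular group the theorem is essentially the identity of Asai, Kaneko and Ninomiya [AKN]. For $\Gamma_0(N)$, parts (2) and (3) are due to Bringmann and Kane [BK] and to Bringmann, Kane, Löbrich, Ono and Rolen [BKLOR]. The general case was proved in [BJS] and has been applied in [FJS]. I know of no other proof for general $\Gamma$.

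The proof in [BJS] starts from the expansion of $G_s$ in $K$-Bessel functions, whose coefficients are the $F_{-n,s}$ [Ne, Ni, Fa]. It also quotes the continuation of $F_{-n,s}$ and the Laurent expansion of $E$. It then passes to $s=1$ term by term, and finds the polar part from three hypergeometric identities.

### What is new

The contribution is a proof that needs none of those inputs. Green's identity writes each Poincaré series as an integral of $G_s$ over one closed horocycle. The horocycle is compact, so we can set $s=1$ before computing anything. At $s=1$ only logarithms and powers of $q$ remain.

| Step | In [BJS] | Here |
|---|---|---|
| Identifying the coefficients | quoted $K$-Bessel expansion, termwise limit | one horocycle integral |
| $F_{-n,s}$ is regular at $s=1$ | quoted continuation theorem | the same integral |
| The poles of $G_s$ and $E$ cancel | quoted Kronecker limit formula | the same integral |
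| Polar part | hypergeometric identities | derivative of a logarithm |

Convergence of $\mathcal F$ needs no coefficient estimates, because $\mathcal F$ arises as a Taylor series. We also determine the behaviour at every cusp in both variables.

The tools are classical. The boundary pairing is the one behind the Maass–Selberg relations (compare [CJS]), and Lemma 2 is the usual cut-off construction of a Green's function. The idea that Poincaré series inherit their continuation from the resolvent goes back to [Ne, Ni, Fa].

Sections 2–4 contain the whole proof. Section 5 is a supplement which corrects the companion formula [BJS, Theorem 1.5].

## 2. Two standard facts

Besides interior elliptic regularity, we use the following.

**(A) The free kernel** [Iw, §1.9, with the opposite sign]. The function $k_s$ is a symmetric point-pair invariant, holomorphic in $s$ for $\sigma>0$. It is a fundamental solution:
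$$(\Delta_z-\lambda)k_s(z,w)=-\delta_w,\qquad\text{and}\qquad k_1(z,w)=\frac1{2\pi}\log\left|\frac{z-w}{z-\bar w}\right|.$$
Here $\delta_w$ is the Dirac mass with respect to $d\mu$.

For $\sigma>1$ we have two elementary bounds:
$$|k_s|+y|\nabla_zk_s|\ll t^\sigma\quad(t\text{ bounded away from }1),\qquad\quad \sup_{z\in\mathbb H}\ \sum_{\gamma\in\Gamma}t(z,\gamma\tau)^\sigma<\infty. \tag{1}$$
The first follows from the power series of $k_s$ and $y|\nabla_zt|\le3t$. For the second, compare each term with the integral of $t^\sigma$ over the hyperbolic unit disc about $\gamma\tau$. These discs have bounded overlap, and $\int_{\mathbb H}t(z,w)^\sigma d\mu(w)=4\pi/(\sigma-1)$.

**(B) The Poincaré inequality.** Since $M$ is complete, $\Delta$ is self-adjoint on $\{f\in L^2(M):\Delta f\in L^2(M)\}$. It satisfies
$$\min_{c\in\mathbb C}\|f-c\|^2\ll\langle\Delta f,f\rangle .$$
To see this, choose $c$ by the usual Poincaré inequality on a compact core of $M$. In each cusp, apply Hardy's inequality $\int|h|^2y^{-2}dy\le4\int|\partial_yh|^2dy$ to $h=\eta(y)(f-c)$, where the cut-off $\eta$ rises from $0$ to $1$ inside the core.

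Thus $0$ is an isolated point of the spectrum, and its eigenspace consists of the constants. For small $\lambda\neq0$ it follows that
$$(\Delta-\lambda)^{-1}f=-\frac1{V\lambda}\int_Mf\,d\mu+T_\lambda f, \tag{2}$$
where $T_\lambda$ is a family of bounded operators on $L^2(M)$, holomorphic near $\lambda=0$.

## 3. Two lemmas

For functions $\phi,h$ of period $1$ in $x$, put
$$[\phi,h]_Y=\int_0^1\bigl(\phi\,\partial_yh-h\,\partial_y\phi\bigr)(x+iY)\,dx .$$

**Lemma 1.** *Let $\sigma>1$. Let $\phi$ be a smooth $1$-periodic function on $\mathbb H$ with $\Delta\phi=\lambda\phi$ and $|\phi|+y|\nabla\phi|\ll y^\sigma$ as $y\to0$. Then for $Y>Y_\tau$,*
$$\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\phi(\gamma\tau)=[\phi,\,G_s(\cdot,\tau)]_Y .$$

*Proof.* Fix $w$ with $\operatorname{Im}w<Y$ and write $k=k_s(\cdot,w)$. By (A), Green's second identity on a rectangle $[-X,X]\times[\varepsilon,Y]$ around $w$ reads
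$$\phi(w)=\oint(\phi\,\partial_\nu k-k\,\partial_\nu\phi)\,|dz|,$$
where $\nu$ is the outer normal. By (1), the integrand is $O\bigl(y^{2\sigma-1}(1+x^2)^{-\sigma}\bigr)$ away from $w$. So only the top side survives as $X\to\infty$ and $\varepsilon\to0$. Cutting it into unit intervals gives
$$\phi(w)=\sum_{m\in\mathbb Z}[\phi,\,k_s(\cdot,w+m)]_Y .$$
Put $w=\gamma\tau$ and sum over $\Gamma_\infty\backslash\Gamma$. By (1), the sum may be taken inside the integral. ∎

The next lemma constructs the usual hyperbolic Green's function $g$.

**Lemma 2.** *The function $g_s=G_s-\frac1{V\lambda}$ continues holomorphically to a neighbourhood of $s=1$, and is smooth in $(s,z,\tau)$ for $z\notin\Gamma\tau$. With $g=g_1$, the following hold.*

- **(a)** *$g$ is real, symmetric and $\Gamma$-invariant in each variable, and $\Delta_zg=\Delta_\tau g=1/V$ for $z\notin\Gamma\tau$.*
- **(b)** *Near any point $(z_0,\tau_0)$, the difference $g(z,\tau)-\frac1{2\pi}\sum_{\gamma:\,\gamma\tau_0=z_0}\log|z-\gamma\tau|$ is smooth.*
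- **(c)** *$g_s(\cdot,\tau)$ and $\partial_\tau g_s(\cdot,\tau)$ are square-integrable near every cusp.*

*Proof.* Let $\chi=\chi(t)$ be smooth, equal to $1$ near $t=1$ and to $0$ for $t\le\frac12$. By (A),
$$(\Delta_z-\lambda)(\chi k_s)=-\delta_w+b_s(z,w), \tag{3}$$
where $b_s$ is smooth and vanishes for $t\le\frac12$. Form the locally finite sums
$$p_s(z,\tau)=\sum_{\gamma\in\Gamma}(\chi k_s)(z,\gamma\tau),\qquad f_s(z,\tau)=\sum_{\gamma\in\Gamma}b_s(z,\gamma\tau).$$
Both are holomorphic for $\sigma>0$ and compactly supported in $z\in M$, locally uniformly in $\tau$. Integrating (3) over $\mathbb H$ gives $\int_Mf_s\,d\mu=1-\lambda\int_Mp_s\,d\mu$.

For $\sigma>1$, the function $G_s-p_s$ is bounded in $z$ by (1), and $(\Delta-\lambda)(G_s-p_s)=-f_s$. For such $s$ near $1$, formula (2) therefore gives
$$g_s=p_s-\frac1V\int_Mp_s\,d\mu-T_\lambda f_s . \tag{4}$$
As an element of $L^2(M)$, the last term is holomorphic in $s$ near $1$ and smooth in $(s,\tau)$. Since $(\Delta-\lambda)T_\lambda f_s=f_s-V^{-1}\int_Mf_s\,d\mu$ is smooth, elliptic regularity gives the same dependence with values in $C^\infty(\mathbb H)$.

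So (4) provides the continuation and proves (c). With the formula for $k_1$, it also proves (b). Finally, $G_s$ is symmetric, invariant, and real for real $s>1$, and
$$\Delta_zg_s=\lambda g_s+1/V\qquad(z\notin\Gamma\tau). \tag{5}$$
Letting $s\downarrow1$ gives (a). ∎

## 4. Proof of the theorem

A $1$-periodic harmonic function on a half-plane $y>Y_0$ has a convergent expansion in the modes $1$, $y$, $q^{\pm n}$, $\bar q^{\pm n}$ with $n\ge1$. If it is square-integrable for $d\mu$ near the cusp, then the growing modes $y$, $q^{-n}$, $\bar q^{-n}$ are absent.

Since $\Delta\log y=1$, Lemma 2(a) and (c) show that this applies to $g-V^{-1}\log y$. Hence
$$g(z,\tau)=\frac{\log y}V+a_0(\tau)+\sum_{n\ge1}\Bigl(a_n(\tau)\,q^n+\overline{a_n(\tau)}\,\bar q^{\,n}\Bigr)\qquad(y>Y_\tau). \tag{6}$$

**Part (1).** Fix $Y>Y_\tau$ and $n\ge1$. The function
$$\phi_s(z)=2\pi\sqrt{ny}\;I_{s-\frac12}(2\pi ny)\,e^{-2\pi inx}$$
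satisfies the hypotheses of Lemma 1, by Bessel's equation and the power series of $I_{s-1/2}$. It pairs to zero with constants, so the lemma gives
$$2\pi\sqrt n\,F_{-n,s}(\tau)=[\phi_s,g_s]_Y .$$
The right side is holomorphic at $s=1$. There $\phi_1=2\sinh(2\pi ny)e^{-2\pi inx}=q^{-n}-\bar q^{\,n}$, and only the term $a_nq^n$ of (6) survives the integration. Since $[q^{-n},q^n]_Y=-4\pi n$ and $[\bar q^{\,n},q^n]_Y=0$, we obtain
$$2\pi\sqrt n\,F_{-n,1}(\tau)=-4\pi n\,a_n(\tau).$$
Now apply $R$ to (6). We have $R\log y=1/y$, $Rq^n=-4\pi nq^n$ and $R\bar q^{\,n}=0$. Therefore
$$Rg=\frac1{Vy}+2\pi\sum_{n\ge1}\sqrt n\,F_{-n,1}(\tau)\,q^n=\widehat{\mathcal F}, \tag{7}$$
and the series converges for $y>Y_\tau$. By Lemma 2(a),
$$\partial_{\bar z}Rg=-\frac{i}{2y^2}\,\Delta_z g=-\frac i{2Vy^2}=\partial_{\bar z}\frac1{Vy}.$$
So $Rg-1/(Vy)$ is holomorphic on $\mathbb H\smallsetminus\Gamma\tau$. It is the continuation of $\mathcal F$, and $\widehat{\mathcal F}=Rg$ holds for all $z\notin\Gamma\tau$.

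To pass from $g$ to $\mathcal G$, apply Lemma 1 to $\phi=y^s$:
$$E(\tau;s)=\frac{Y^{s-1}}{V(s-1)}+[y^s,g_s]_Y .$$
Thus $E(\tau;s)+\frac1{V\lambda}$ is holomorphic at $s=1$. The limit $\mathcal G$ therefore exists, and $\mathcal G-g$ depends only on $\tau$. Hence $R\mathcal G=Rg=\widehat{\mathcal F}$.

**Part (3).** Since $g$ is invariant, $Rg$ has weight $2$ in $z$. The operator $\Delta_2$ annihilates holomorphic functions and $1/y$, so it annihilates $\widehat{\mathcal F}$. By Lemma 2(b), near any $(z_0,\tau_0)$,
$$\widehat{\mathcal F}(z,\tau)=\frac i{2\pi}\sum_{\gamma:\,\gamma\tau_0=z_0}\frac1{z-\gamma\tau}+\text{a smooth function}. \tag{8}$$
Taking $\tau=\tau_0$ shows that $\mathcal F$ is meromorphic in $z$, with poles exactly on $\Gamma\tau$ and with the stated polar part.

If $A$ is a scaling matrix of any cusp, the argument for (6) gives an expansion of the same shape for $g(Az,\tau)$ when $y$ is large. Hence $\widehat{\mathcal F}|_2A=\frac1{Vy}+O(e^{-2\pi y})$ as $y\to\infty$.

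**Part (2).** Fix $z$. The function $\tau\mapsto Rg(z,\tau)$ is $\Gamma$-invariant, and for $\tau\notin\Gamma z$,
$$\Delta_\tau Rg=R\,\Delta_\tau g=R(1/V)=0 .$$
By (8), it has at most simple poles. By Lemma 2(c) and the symmetry of $g$, it is square-integrable near every cusp. It therefore has no growing modes, and is bounded there. Subtracting $1/(Vy)$, which does not depend on $\tau$, preserves all these properties. ∎

## 5. Supplement: the derivative in $s$

This section is not used above. For $n\neq0$ put $j_{n,s}=2\pi\sqrt{|n|}\,F_{-n,s}(\tau)$, and let
$$\mathbb F(z,\tau)=\sum_{n\ge1}\partial_sj_{n,s}\big|_{s=1}\,q^n .$$
Theorem 1.5 of [BJS] asserts that $\mathbb F=-R\mathcal K+c(\tau)/y$ for an explicit function $c(\tau)$. There $\mathcal K=\sum_\gamma k(u(z,\gamma\tau))$, with $u=t^{-1}-1$ and
$$k(u)=\frac1{2\pi}\Bigl(\mathrm{Li}_2(-u)+\frac12\log u\,\log(1+u)+\frac{\pi^2}6\Bigr).$$
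This statement needs two corrections.

First, the series for $\mathcal K$ diverges. Indeed $k(u)\sim\frac{\log u}{4\pi u}$ as $u\to\infty$, while $\sum_\gamma t(z,\gamma\tau)=\infty$ because $G_s$ has a pole at $s=1$. The proof in [BJS] actually works with the kernel of $T_0^2$, that is, of $\Delta^{-2}$ on the complement of the constants. By (2), $T_\lambda$ has kernel $-g_s$, so this kernel is
$$\mathcal K:=\partial_sg_s\big|_{s=1}.$$

Second, the identity fails for this $\mathcal K$ too. By (5), $\Delta_z\mathcal K=-g$. Since $\mathbb F$ is holomorphic, applying $\partial_{\bar z}$ to the asserted identity would give $g(z,\tau)=-c(\tau)$, contradicting (6). The correct formula is as follows.

**Proposition.** *For $y>Y_\tau$, the series $\mathbb F$ converges and*
$$\mathbb F(z,\tau)=R\mathcal K(z,\tau)+\frac{g(z,\tau)+1/V}{y}+\int_y^\infty\overline{\mathcal F(x+iv,\tau)}\,\frac{dv}{v+y}.$$

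*Proof.* For $s$ near $1$, let $c_n(y,s)$ be the coefficient of $e^{2\pi inx}$ in $g_s$. On this coefficient $R$ acts as $\partial_y-2\pi n$. We compute the Fourier coefficients of the smooth function $\Phi=R\mathcal K+(g+1/V)/y$.

By (5) and Lemma 2(c), $c_0+\frac1{V\lambda}$ is a multiple of $y^{1-s}$ for $s\ne1$. Hence $y\,\partial_yc_0=(1-s)c_0+\frac1{Vs}$. Differentiating at $s=1$ shows that $\Phi$ has constant term $0$.

For $n\ne0$ put $r=2\pi|n|y$. For the same reasons, $c_n$ is a multiple of $W_s(r)=\sqrt{2r/\pi}\,K_{s-1/2}(r)$. Lemma 1 and the Wronskian $I_\nu K_\nu'-I_\nu'K_\nu=-1/r$ determine the multiple, and recover the classical formula
$$c_n=-\frac{j_{n,s}}{4\pi|n|}\,W_s(r).$$
We have $W_1(r)=e^{-r}$. By [DLMF, 10.38.7], with $E_1$ the exponential integral,
$$U_n(y):=\partial_sW_s(r)\big|_{s=1}=e^rE_1(2r)=\int_y^\infty e^{-2\pi|n|v}\frac{dv}{v+y}.$$
In particular $U_n'=2\pi|n|U_n-e^{-r}/y$. So the $n$-th coefficient of $\Phi$ is
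$$\Bigl((\partial_y-2\pi n)\,\partial_sc_n+\frac{c_n}y\Bigr)\Big|_{s=1}=\begin{cases}\partial_sj_{n,s}\big|_{s=1}\,e^{-r},&n>0,\\[2pt]-j_{n,1}\,U_n(y),&n<0.\end{cases}$$
The Fourier series of $\Phi$ converges absolutely, and its terms with $n>0$ sum to $\mathbb F$. Since $j_{-n,1}=\overline{j_{n,1}}$, its terms with $n<0$ sum to minus the integral in the statement. ∎
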